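# Superstable cycles of all orders for the three-site interaction Ising model on the Husimi lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the superstable cycles of every order for the three-site interaction antiferromagnetic Ising (TSAI) model on a Husimi lattice of any odd coordination number. Each admissible symbolic word is realized along exactly one analytic arc in the temperature–field plane. The arc joins the origin to an explicit rational value of the field at zero temperature. The arcs are nested, and their number is known exactly for each order. It follows that, for every word, there are temperatures at which the superstable cycle is not followed by a doubling bifurcation. We also give closed-form solutions of the third order for the TSAI model with coordination number three, previously treated only numerically, and for the $Q$-state Potts (QSP) model with any odd coordination number.

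## 1. Introduction

On a recursive lattice, the statistical mechanics of a spin system reduces to the iteration of a rational mapping [1]. Attracting cycles of the mapping describe modulated phases. For antiferromagnetic couplings, the TSAI model on the Husimi lattice and the QSP model with $Q<2$ on the Bethe lattice display period doubling, chaos and periodic windows [2, 3]. Each window is organized around a curve of superstable cycles, on which the Lyapunov exponent equals $-\infty$.

Ananikian, Artuso and Chakhmakhchyan [4] studied these curves for coordination number $\gamma=3$. They solved the second order for both models and the third order for the QSP model. The third order of the TSAI model was treated numerically. They also observed that a superstable cycle in the period three window need not be followed by a doubling, and they described how symbolic sequences change at superstable points. This left open how many superstable curves of a given order exist, whether they can branch or form closed loops, and where they end.

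For the logistic map, each admissible word of Metropolis, Stein and Stein [5] occurs exactly once [6, 7]. This monotonicity has been extended to other one-parameter families [8], most recently to $|x|^\ell+c$ for every real $\ell>1$ [9]. In two-parameter families the superstable curves are called *bones*, and the main difficulty is to exclude closed ones. This was done for cubic polynomials (Heckman's theorem, see [10]) and for unimodal quadratic rational maps [11–13]. The latter class contains the QSP mapping with $\gamma=3$. These results do not cover the TSAI mapping, which has degree $2(\gamma-1)$ and six critical points, and which degenerates at zero temperature.

Our main result, Theorem 1, answers the three questions above for the TSAI model, for all orders and all odd $\gamma$. Theorem 2 derives the global symbolic structure of the phase diagram. Propositions 1 and 2 give the new closed-form solutions.

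Several tools are borrowed. The lifting of extremal quasiconformal maps is due to Thurston [14]. The use of quadratic differentials for transversality follows Tsujii [7] and Epstein [15]. The zero-temperature limit is a stunted tent map, as in [10]. Closed curves are excluded differently from Gao's proof [12], which uses density of hyperbolicity. We show that any two points of a curve can be compared in a continuous and antisymmetric way. This is impossible on a circle, by an elementary observation that goes back at least to Eilenberg [16].

Section 2 introduces the mappings. Section 3 contains the closed-form solutions and the classification. Section 4 treats symbolic dynamics, and Section 5 lists what remains open.

## 2. Models and their Exact Solution

The Hamiltonians are

$$\mathcal H_{QSP}=-J\sum_{(i,j)}\delta(\sigma_i,\sigma_j)-H\sum_i\delta(\sigma_i,Q),\qquad 
\mathcal H_{TSAI}=-J_3\sum_{\triangle}\sigma_i\sigma_j\sigma_k-H\sum_i\sigma_i .$$

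We take $J<0$, $J_3<0$, $1<Q<2$ and $k_B=1$. **Throughout, $\gamma\ge3$ is odd, so $d=\gamma-1$ is even.** The recurrence relations of the two models [4] are generated by

$$f_1(x)=\frac{e^{H/T}+(z+Q-2)x^d}{z\,e^{H/T}+(Q-1)x^d},\qquad f_2(y)=\frac{\kappa u^2+2u+\kappa}{u^2+2\kappa u+1},$$

where $z=e^{J/T}$, $\kappa=e^{2J_3/T}$, $u=e^{2H/T}y^d$ and $y>0$.

For the TSAI model put $h=H/T$, $j=|J_3|/T$, $\theta=\tanh j$ and $u=e^{2s}$. In the variable $s$ the recurrence becomes

$$F(s)=h-d\,\varphi(s),\qquad \varphi(s)=\operatorname{artanh}(\theta\tanh^2 s)=\frac12\ln\frac{\cosh 2s+\kappa}{\kappa\cosh 2s+1}. \tag{1}$$

The only real critical point is the maximum $s=0$. We write $s_k=F^k(0)$. We also allow the boundary value $\theta=1$, that is, $j=\infty$ and $\kappa=0$. Directly from (1),

$$0\le \min(|s|,j)-\varphi(s)\le\ln2,\qquad |\varphi'(s)|\le\frac1{\kappa\cosh2s+1}\le\min\big(1,\,2e^{2j-2|s|}\big). \tag{2}$$

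In the variable $m=\tanh s$, the mapping is the rational function

$$f=g\circ\chi,\qquad \chi(m)=\frac{1-\theta m^2}{1+\theta m^2},\qquad g(\zeta)=\frac{e^{2h}\zeta^d-1}{e^{2h}\zeta^d+1}. \tag{3}$$

The points $m=0,\infty$ are simple critical points. Since $d$ is even, both are sent to $m_1=\tanh h$. The four remaining critical points are the solutions of $\theta m^2=\pm1$. They have local degree $d$ and are sent to $\mp1$. Finally,

$$f(\pm1)=v:=\tanh(h-dj).$$

For $\theta<1$ we have $-1<v<f(m)$ for all $m\in(-1,1)$. For $\theta=1$ we have $v=-1$.

## 3. Superstable cycles

A cycle is superstable if it contains the critical point, and its *order* is its least period. For the TSAI model, orders $n\ge2$ require $H>0$: the point $0$ is fixed if $H=0$, and $F<0$ if $H<0$. They also require $s_2\le0$, since otherwise $F$ maps $[0,h]$ into $(0,h]$.

### 3.1. Analytic expressions for cycles of the third order

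**Proposition 1 (QSP model).** *A superstable cycle of order three exists only if $z<2-Q$. At each such temperature it occurs at exactly one field,*

$$H=T\ln(2-Q-z)-dJ+dT\ln\tau,$$

*where $\tau$ is the unique positive root of $\tau^{d+1}+\tau^d+\tau/\rho=1$, and $\rho=z(2-Q-z)/(Q-1)$. The whole curve is therefore parametrized by $\tau$ through*

$$\rho=\frac{\tau}{1-\tau^d-\tau^{d+1}},\qquad e^{J/T}=\frac{2-Q\pm\sqrt{(2-Q)^2-4(Q-1)\rho}}{2}.$$

*Proof.* If $z\ge2-Q$, then $f_1>0$ and the critical point $0$ cannot return. Otherwise the substitution $x\to x/z$ turns $f_1$ into

$$x\mapsto\frac{1-\alpha x^d}{1+\alpha x^d/\rho},\qquad \alpha=(2-Q-z)z^{-d}e^{-H/T}.$$

The cycle must be $0\mapsto1\mapsto-\tau\mapsto0$ with $\tau>0$, because a positive image of $1$ would make $(0,1]$ invariant. The last step gives $\alpha=\tau^{-d}$. The middle step is then the stated equation for $\tau$. ∎

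**Proposition 2 (TSAI model, $\gamma=3$).** *For $0<\eta<1$ put*

$$\lambda=\frac{1+\eta+\eta^2-\eta^3-\sqrt{(1-\eta^2)(1+2\eta+4\eta^2-2\eta^3-\eta^4)}}{2\eta^3},\qquad X=\frac{(1+\lambda)\eta^2-1}{\lambda}.$$

*The superstable cycles of order three are given exactly by*

$$\tanh\frac{H}{2T}=\sqrt X,\qquad \tanh\frac{|J_3|}{T}=\frac{(1+X)^2}{4\eta^2\sqrt X}, \tag{4}$$

*where $\eta$ runs over the values for which $X>0$ and the last expression is less than $1$.*

*Proof.* The cycle is $0\mapsto h\mapsto-r\mapsto0$ with $r>0$. By (1), this means

$$\theta\tanh^2h=\tanh\frac{h+r}2,\qquad \theta\tanh^2r=\tanh\frac h2 .$$

Dividing the two equations shows that $r<h$. Put $\tanh(h/2)=\sqrt X$ and $\tanh(r/2)=\lambda\sqrt X$, so that $X,\lambda\in(0,1)$. The equations become

$$4\theta\sqrt X=\frac{(1+\lambda)(1+X)^2}{1+\lambda X}=\frac{(1+\lambda^2X)^2}{\lambda^2}.$$

With $\eta=\lambda(1+X)/(1+\lambda^2X)$, the second equality reads $1+\lambda X=(1+\lambda)\eta^2$. Hence $\eta<1$, and the first equality gives (4). Eliminating $X$ from the definition of $\eta$ yields

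$$\eta^3\lambda^2-(1+\eta+\eta^2-\eta^3)\lambda+(1+\eta-\eta^2)=0 .$$

The left side is positive at $\lambda=0$ and negative at $\lambda=1$. So $\lambda$ is the smaller root, as stated. All steps are reversible. ∎

### 3.2. Cycles of arbitrary order

From now on we consider the TSAI model. The *itinerary* of a point records whether its successive iterates are negative ($L$), zero ($C$) or positive ($R$). It stops at the first $C$.

Itineraries are compared at the first position where they differ. We use the order $L\prec C\prec R$ if the common initial part contains an even number of $R$'s, and the reverse order otherwise. Points with different itineraries are ordered as their itineraries [6, 17].

A word $w=w_1\dots w_{n-1}$ in the letters $L,R$ is *admissible of order $n\ge2$* if $wC$ is larger than each of its proper tails. The number of such words is [5, 18]

$$N_n=\frac1{2n}\sum_{k\mid n,\ k\text{ odd}}\mu(k)\,2^{n/k}=1,\,1,\,2,\,3,\,5,\,9,\,16,\dots\qquad(n=2,3,\dots),$$

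where $\mu$ is the Möbius function.

Let $\Gamma_w$ be the set of points of the quadrant $T>0$, $H>0$ at which $s_1$ has itinerary $wC$. Since $s_1$ is the maximum of $F$, every superstable cycle of order $n$ lies on $\Gamma_w$ for an admissible $w$ of order $n$.

Put $\epsilon_k=+1$ if $w_k=R$ and $\epsilon_k=-1$ if $w_k=L$. Define

$$\iota_w=\sum_{k=1}^{n-1}d^{-k}\prod_{i=2}^{k}(-\epsilon_i),\qquad H_w=\frac{|J_3|}{\iota_w}. \tag{5}$$

**Theorem 1.** *For every odd $\gamma\ge3$ and every admissible word $w$, the set $\Gamma_w$ is a single nonsingular real-analytic arc, with ends at $(T,H)=(0,0)$ and $(0,H_w)$. Near these ends it is a graph over $T$, given respectively by*

$$H=h_wT+O(e^{-c/T}),\qquad H=H_w-\frac{\ln2}{2}\Big(d-\frac1{\iota_w}\Big)T+O(e^{-c/T}). \tag{6}$$

*Here $c>0$ depends on $w$, $\gamma$ and $J_3$. The slope $h_w$ is the unique $h$ for which the critical value of $s\mapsto h-\frac d2\ln\cosh2s$ has itinerary $wC$.*

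*In particular, there are exactly $N_n$ superstable curves of order $n$. Every isotherm of sufficiently low temperature, depending on $n$, carries exactly $2N_n$ superstable cycles of order $n$.*

For $\gamma=3$ and orders up to five, (5) gives:

| $w$ | $R$ | $RLR$ | $RLRR$ | $RL$ | $RLLR$ | $RLL$ | $RLLL$ |
|---|---|---|---|---|---|---|---|
| order | 2 | 4 | 5 | 3 | 5 | 4 | 5 |
| $H_w/\lvert J_3\rvert$ | $2$ | $8/5$ | $16/11$ | $4/3$ | $16/13$ | $8/7$ | $16/15$ |

On $\Gamma_{RL}$, the bound (2) gives $h\le2|s_2|<2(2j-h)$, that is, $H<\frac43|J_3|$. Thus $4/3$ is the exact threshold for superstability of the third order, which was estimated as $1.338$ in [4].

The proof of Theorem 1 occupies the rest of this section. Fix $w$, and let $\widetilde\Gamma$ be the set of $(\theta,h)\in(0,1]\times(0,\infty)$ at which $s_1$ has itinerary $wC$. Its part with $\theta<1$ is $\Gamma_w$, up to an analytic change of coordinates.

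### 3.3. The low-temperature limit

We shall use the following remark twice.

> $(\ast)$ Suppose that $s_n=0$, that $p$ divides $n$, and that $|(F^p)'|<1$ on an interval containing $s_p,s_{2p},\dots,s_n$. Then $s_p=0$.

Indeed, $F^p$ permutes these points and strictly decreases their mutual distances.

**Lemma 1.** *The set $\widetilde\Gamma$ is open and closed in $\{s_n=0\}$, and its part with $h\le h_0$ is compact for every $h_0$.*

*Proof.* Openness holds because $s_1,\dots,s_{n-1}$ are nonzero. At a limit point of $\widetilde\Gamma$, the point $0$ has some least period $p$ dividing $n$, and $(F^p)'(0)=0$. By $(\ast)$ applied to nearby parameters, $p=n$. So the itinerary at the limit point is $wC$.

Next, $s_2\le0$ and the convexity of $\operatorname{artanh}$ give $h\le d\varphi(h)\le dh\,\theta\tanh h$. Hence $\theta$ and $\tanh h$ are both at least $1/d$. ∎

**Lemma 2.** *Outside a compact set, $\widetilde\Gamma$ consists of exactly one branch. It is given by the second formula in (6).*

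*Proof.* **Step 1: the tent orbit.** Consider the tent map $x\mapsto1-d|x|$. Starting from $a_n=0$, define $a_k=\epsilon_k(1-a_{k+1})/d$. By induction, $|a_k|<1/(d-1)\le1$, and $a_k$ has sign $\epsilon_k$ for $k<n$. So $a_1$ is the unique point with itinerary $wC$, and $a_1=\iota_w$.

Admissibility gives $a_k<a_1$ for $k\ge2$. For $2\le k<n$, if $a_k>0$ then $a_{k+1}>a_2$, and if $a_k<0$ then $a_{k+1}>a_k$. By induction, $a_{k+1}>a_2$ in all cases. Therefore

$$0<|a_k|<\iota_w<1\qquad(2\le k<n). \tag{7}$$

**Step 2: only one limit is possible.** Take a sequence in $\widetilde\Gamma$ with $h\to\infty$ and $j/h\to\iota\in[0,\infty]$. By (2), $s_k/h\to x_k$, where $(x_k)$ is the orbit of $0$ under

$$\Lambda(x)=1-d\min(|x|,\iota).$$

In particular $x_n=0$. If $\iota\ge1$, then $x_k\le-1$ for all $k\ge2$, which is impossible. Hence $\iota<1$.

Let $p\ge2$ be the least period of $0$ under $\Lambda$. Choose $\delta>0$ with $1-(d+1)\delta>\iota$. For large $h$ and $|s|\le\delta h$ we have $F(s)\ge j+\delta h$. Then (2) gives

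$$|(F^p)'(s)|\le2d^pe^{-2\delta h}<1 .$$

The points $s_p,s_{2p},\dots,s_n$ are $o(h)$, so $(\ast)$ shows that $p=n$.

Thus $x_1,\dots,x_n$ are distinct. For $2\le k<n$, the point $x_k$ has sign $\epsilon_k$. It also satisfies $|x_k|<\iota$, since otherwise $x_{k+1}=x_2$. Consequently $\iota,x_2,\dots,x_n$ is an orbit of the tent map with itinerary $wC$, and $\iota=\iota_w$. We conclude that $(T,H)\to(0,H_w)$ whenever $h\to\infty$ in $\widetilde\Gamma$.

**Step 3: the branch near $(0,H_w)$.** Put

$$H'=H+\tfrac d2T\ln2,\qquad J'=|J_3|+\tfrac12T\ln2 .$$

By (1) and (7), for $(T,H)$ near $(0,H_w)$,

$$Ts_2\simeq H'-dJ',\qquad Ts_{k+1}\simeq H'-d\epsilon_k\,Ts_k\quad(2\le k<n).$$

Here $\simeq$ means equality up to terms which, together with their $H$-derivatives, are $O(e^{-c/T})$. Moreover, $s_k$ has sign $\epsilon_k$ for $k<n$. Solving the recursion,

$$Ts_n\simeq\pm d^{\,n-1}(J'-\iota_wH').$$

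For each small $T$, this function of $H$ has exactly one zero near $H_w$. The zero is simple and satisfies (6). Together with Lemma 1, this proves the claim. ∎

### 3.4. Regularity of the superstable curves

For a parameter in $\widetilde\Gamma$, put $m_k=\tanh s_k$ and

$$A=\{-1,\,1,\,m_1,\dots,m_n\},\qquad B=A\cup\{v\}.$$

The set $A$ has $n+2\ge4$ points. It contains $0=m_n$ and all critical values of $f$, and $f(A)\subset B$. If $\theta=1$, then $B=A$. If $\theta<1$, then $v$ lies between $-1$ and the cycle. The order of the points of $A$ on the real line depends only on $w$.

For a finite set $Y$, let $\mathcal Q(Y)$ be the space of meromorphic quadratic differentials on the Riemann sphere whose poles are simple and lie in $Y$. It has dimension $|Y|-3$, and each nonzero element has at least four poles.

**Lemma 3.** *No nonzero $q\in\mathcal Q(A)$ satisfies $f^*q=bq$ with a constant $b\neq0$.*

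*Proof.* If $f^*q$ has a pole at $x$, then $f(x)$ is a pole of $q$ and $x$ is not a critical point. So the poles of $q$ would form a forward invariant set without critical points. But one of the poles lies on the cycle, which passes through the critical point $0$. ∎

**Lemma 4.** *The gradient of $s_n$ with respect to $(\theta,h)$ does not vanish on $\widetilde\Gamma$. If $\theta=1$, then $\partial_hs_n\ne0$.*

*Proof.* The push-forward $f_*$ is defined by summing over the inverse branches of $f$. It maps $\mathcal Q(A)$ into $\mathcal Q(B)$ and satisfies $\int|f_*q|\le\int|q|$.

Suppose that $f_*q=q\ne0$. Equality in the triangle inequality forces all branches in the sum to have the same argument. Then the meromorphic function $f^*q/q$ is positive, hence constant, contrary to Lemma 3. Therefore

$$\mathrm{id}-f_*:\ \mathcal Q(A)\to\mathcal Q(B)\quad\text{is injective.} \tag{8}$$

Now consider a variation $(\dot\theta,\dot h)$ with $\dot s_n=0$, taking $\dot\theta=0$ if $\theta=1$. Let $\xi$ be the induced velocity of the points of $B$. It vanishes at $0$ and $\pm1$, and

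$$\xi(f(x))=\dot f(x)+f'(x)\xi(x)\qquad(x\in A). \tag{9}$$

The values $\xi(m_1)$ and $\xi(v)$ determine the variation.

Extend $\xi$ to a smooth vector field $V$ on the sphere that is holomorphic near $B$. Using local charts at infinity, set

$$\widehat V=\frac{V\circ f-\dot f}{f'} .$$

This field is smooth at the critical points:

- At $0$ and $\infty$, the numerator is holomorphic and vanishes, because $\dot f=\dot m_1=V(m_1)$ there.
- At any other critical point $a$, we have $V\circ f=O((m-a)^d)$ and $\dot f=O((m-a)^{d-1})$.

Moreover, $\widehat V=\xi$ on $A$. At noncritical points this is (9). At $0$ it holds because $\widehat V$ is odd. If $\theta=1$, the critical points $\pm1$ do not move, so $\dot f$ vanishes there to order $d$ and $\widehat V(\pm1)=0$.

Since $\bar\partial\widehat V=f^*\bar\partial V$, we have

$$\int q\,\bar\partial\widehat V=\int (f_*q)\,\bar\partial V\qquad\text{for all } q\in\mathcal Q(A).$$

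By Stokes' theorem, this says that $\langle\xi,\,q-f_*q\rangle=0$, where $\langle\xi,q\rangle=\sum_x\xi(x)\operatorname{Res}_xq$.

This pairing identifies the velocities on $B$ that vanish at $0,\pm1$ with the dual of $\mathcal Q(B)$. To see this, use the basis $dm^2/[m(m^2-1)(m-x)]$, with $x\in B\setminus\{0,\pm1\}$. By (8), the possible $\xi$ lie in a space of dimension $|B|-|A|$.

For $\theta<1$ this dimension is one, so $\dot s_n$ cannot vanish for two independent variations. For $\theta=1$ it is zero, so $\dot s_n=0$ forces $\dot h=0$. ∎

The function $s_n$ is analytic across $\theta=1$. By Lemmas 1 and 4, $\widetilde\Gamma$ is therefore an analytic one-dimensional manifold with boundary. Its boundary is its intersection with $\{\theta=1\}$.

### 3.5. Absence of closed curves

We use Teichmüller's theorem in the following form [19]. Consider an isotopy class of orientation-preserving homeomorphisms of the sphere, relative to a finite set $Y$ with $|Y|\ge4$. The class contains a unique quasiconformal map of least dilatation. This map is either conformal or has Beltrami coefficient $k\bar q/|q|$, with $0<k<1$ and $0\ne q\in\mathcal Q(Y)$.

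Call a homeomorphism of the sphere *real* if it commutes with complex conjugation and preserves the upper half-plane. Real homeomorphisms with the same values on a finite set $Y\subset\mathbb R$ are isotopic relative to $Y$, by Alexander's trick in each half-plane. By uniqueness, the extremal map in such a class is real.

Take two parameters $P,\tilde P\in\widetilde\Gamma$, either both with $\theta<1$ or both with $\theta=1$. A tilde marks the objects belonging to $\tilde P$. Let $\psi_{P\tilde P}$ be the extremal real map that sends each point of $A$ to the corresponding point of $\tilde A$, and let $K_A$ be its dilatation. Let $\phi$ be the extremal real map from $B$ to $\tilde B$, with dilatation $K_B$. Clearly $K_A\le K_B$.

**Lemma 5.** *If $K_A=K_B$, then $P=\tilde P$.*

*Proof.* We lift $\phi$ through the two factors in (3).

The map $g$ sends each of the $2d$ sectors $i\pi/d<\arg\zeta<(i+1)\pi/d$ conformally onto a half-plane. Since $\phi$ is real and fixes $\pm1$, there is a real homeomorphism $\phi_1$ that preserves each sector and satisfies

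$$\tilde g\circ\phi_1=\phi\circ g .$$

Because $d$ is even, $g$ maps both real half-axes injectively onto $(-1,1)$, with $g(\pm1)=m_1$. Since $\phi(m_1)=\tilde m_1$, it follows that $\phi_1(\pm1)=\pm1$.

The points $\pm1$ are the critical values of $\chi$, and $\chi$ sends each quadrant conformally onto a half-plane. So there is a real homeomorphism $\widehat\phi$ that preserves each quadrant and satisfies $\tilde\chi\circ\widehat\phi=\phi_1\circ\chi$. Then

$$\tilde f\circ\widehat\phi=\phi\circ f,$$

and $\widehat\phi$ is quasiconformal with dilatation $K_B$.

Let $x\in A$, and let $\tilde x$ be the corresponding point of $\tilde A$. Since $f(x)\in B$, we have $\tilde f(\widehat\phi(x))=\tilde f(\tilde x)$. Both $\tilde\chi(\widehat\phi(x))$ and $\tilde\chi(\tilde x)$ lie in $[0,\infty)$, where $\tilde g$ is injective. Hence $\widehat\phi(x)=\pm\tilde x$. The points $x$ and $\tilde x$ have the same sign, so $\widehat\phi(x)=\tilde x$.

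Suppose now that $K_A=K_B$. Then $\phi$ and $\widehat\phi$ are both extremal for $A$, so they coincide with $\psi_{P\tilde P}$. The Beltrami coefficient of this map is therefore invariant under $f$.

If this coefficient were $k\bar q/|q|$ with $q\in\mathcal Q(A)$, then $f^*q/q$ would be a positive constant, contrary to Lemma 3. So $\phi$ is conformal. It fixes $0$ and $\pm1$, hence it is the identity. Thus $m_1=\tilde m_1$ and $v=\tilde v$, which means that $P=\tilde P$. ∎

**Lemma 6.** *The manifold $\widetilde\Gamma$ has at most one boundary point and contains no closed curve.*

*Proof.* For $\theta=1$ we have $A=B$, so Lemma 5 gives the first statement.

For distinct $P,\tilde P\in\Gamma_w$, define

$$\Delta(P,\tilde P)=\tilde v-\psi_{P\tilde P}(v).$$

This function has three properties.

(i) *It never vanishes.* Otherwise $\psi_{P\tilde P}$ would send $B$ to $\tilde B$, giving $K_B\le K_A$. This contradicts Lemma 5.

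(ii) *It changes sign when $P$ and $\tilde P$ are exchanged.* Indeed, $\psi_{\tilde PP}=\psi_{P\tilde P}^{-1}$, and these maps are increasing on $[-1,1]$.

(iii) *It is continuous.* Let $(P_i,\tilde P_i)\to(P,\tilde P)$. Composing $\psi_{P\tilde P}$ with real diffeomorphisms close to the identity shows that

$$\limsup K_A(P_i,\tilde P_i)\le K_A(P,\tilde P).$$

The maps $\psi_{P_i\tilde P_i}$ fix $0$ and $\pm1$, so they form a normal family. Every limit is a real map from $A$ to $\tilde A$ with dilatation at most $K_A(P,\tilde P)$. By uniqueness, it equals $\psi_{P\tilde P}$.

Suppose that $\Gamma_w$ contained a simple closed curve $P(t)$, with $t\in\mathbb R/2\pi\mathbb Z$. The function $\Delta(P(t),P(t+\pi))$ would be continuous and nowhere zero. Yet it would have opposite signs at $t=0$ and $t=\pi$, a contradiction. ∎

*Proof of Theorem 1.* By Lemma 6, each component of $\widetilde\Gamma$ is an interval. Each of its two extremities is either a boundary point or an end leaving every compact set.

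In total there is exactly one such end, by Lemma 2, and at most one boundary point, by Lemma 6. Hence there is exactly one component, and it has exactly one boundary point $(1,h_w)$.

By Lemma 4, $h$ is an analytic function of $\theta$ near this point. Since $1-\theta=O(e^{-2|J_3|/T})$, we obtain the first formula in (6). The second is Lemma 2. The rest of the arc is compact, so it stays away from $T=0$. This gives the count on low isotherms. ∎

## 4. Symbolic dynamics and superstability

The arc $\Gamma_w$ divides the quadrant into two regions. Let $D_w$ be the bounded one, and let $T_w$ be the highest temperature on $\Gamma_w$. Denote by $\mathcal K(T,H)$ the itinerary of $s_1$. Of the two blocks $wL$ and $wR$, let $w^+$ be the one with an odd number of $R$'s and $w^-$ the other. Then

$$(w^-)^\infty\prec wC\prec(w^+)^\infty .$$

We use three standard facts about $C^1$ unimodal maps [6, 17].

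- Along a continuous path of maps, every sequence $wC$ with $w$ admissible that lies between the initial and final values of $\mathcal K$ is attained.
- The topological entropy $h_{\rm top}$ is a nondecreasing function of $\mathcal K$.
- The entropies of admissible words are dense in $[0,\ln2]$.

**Theorem 2.** *For every odd $\gamma\ge3$ and every admissible word $w$ of order $n$, the following hold.*

*(a) Near $\Gamma_w$, the critical orbit is attracted by a cycle of period $n$. There $\mathcal K=(w^+)^\infty$ inside $D_w$, and $\mathcal K=(w^-)^\infty$ outside its closure.*

*(b) The region $D_w$ is exactly the set where $\mathcal K\succ wC$. Thus, if $w'C\succ wC$, then $\Gamma_{w'}\subset D_w$ and $T_{w'}<T_w$.*

*(c) Every isotherm with $T<T_w$ meets $D_w$, and meets $\Gamma_w$ at least twice. If $T$ is close enough to $T_w$, the cycle of period $n$ remains attracting on the whole part of the isotherm in $D_w$. The superstable cycle is then not followed by a doubling bifurcation.*

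*(d) For $0\le c\le\ln2$, each of the sets $\{h_{\rm top}>c\}$ and $\{h_{\rm top}<c\}$ is connected or empty.*

*Proof.* Near a point of $\Gamma_w$ we have $F^n(s)=s_n+O(s^2)$, uniformly in the parameters. For small $s_n\neq0$, the map $F^n$ therefore contracts the interval $|s|\le2|s_n|$ into the $|s_n|/2$-neighbourhood of $s_n$. So the critical orbit converges to a cycle of period $n$, and $\mathcal K$ equals $(wR)^\infty$ or $(wL)^\infty$ according to the sign of $s_n$. By Lemma 4, this sign changes across $\Gamma_w$.

By the first fact above, $\mathcal K$ stays on one side of $wC$ throughout each of the two regions. The unbounded region contains parameters with $\theta<1/d$. There $s_2>0$, so $\mathcal K=R^\infty\prec wC$. This proves (a) and (b).

For (c), the region $D_w$ is connected, and its closure reaches both $T=0$ and $T=T_w$. So every intermediate isotherm meets $D_w$, entering and leaving it through $\Gamma_w$. The points of $\overline{D_w}$ with $T=T_w$ all lie on $\Gamma_w$. By compactness, the points of $\overline{D_w}$ with $T$ close to $T_w$ lie in the neighbourhood described in (a).

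For (d), the last two facts and (b) show that $\{h_{\rm top}>c\}$ is the union of the regions $D_w$ over all words of entropy greater than $c$. Likewise, $\{h_{\rm top}<c\}$ is the union of the unbounded regions over all words of entropy less than $c$. Both are nested unions of connected sets. ∎

Part (c) proves for every word the phenomenon observed in [4] for the period three window.

Part (a) contains the doubling rule described there. The successor of $w$ in its doubling cascade is the admissible word $w'=w^+w$ [5]. For this word, $w'^-=w^+w^+$ and $w'^+=w^+w^-$. Crossing $\Gamma_{w'}$ inwards therefore doubles the repeating block and changes the single letter that corresponds to the return to the critical point.

## 5. Discussion and conclusions

For odd coordination numbers, the superstable cycles of the TSAI model are now classified at every order. They form one nested family of analytic arcs, with one arc for each admissible word and no branch points or closed components. Each arc leaves the origin and returns to zero temperature at the rational field (5). The pairs of superstable cycles seen along isotherms in [4] belong to the same arc. The third order is solved in closed form for the TSAI model with $\gamma=3$, and for the QSP model with every odd $\gamma$.

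Three questions are not settled here.

- For even $\gamma$, the mapping (3) has the additional critical value $1/m_1$, and Lemmas 4 and 5 do not apply.
- We have shown that an isotherm meets $\Gamma_w$ exactly twice only at low temperature, not for all $T<T_w$.
- For the QSP model, we have not proved that each word of higher order occurs at a unique field for a given temperature.

## References

[1] R. J. Baxter, *Exactly Solved Models in Statistical Mechanics*, Academic Press, 1982.

[2] J. L. Monroe, J. Stat. Phys. 65 (1991) 255; 67 (1992) 1185.

[3] N. S. Ananikian, L. N. Ananikyan, L. A. Chakhmakhchyan, Cyclic period-3 window in antiferromagnetic Potts and Ising models on recursive lattices, arXiv:1306.1131.

[4] N. Ananikian, R. Artuso, L. Chakhmakhchyan, Superstable cycles for antiferromagnetic $Q$-state Potts and three-site interaction Ising models on recursive lattices, arXiv:1307.6038.

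[5] N. Metropolis, M. L. Stein, P. R. Stein, On finite limit sets for transformations on the unit interval, J. Combin. Theory A 15 (1973) 25.

[6] J. Milnor, W. Thurston, On iterated maps of the interval, Lecture Notes in Math. 1342 (1988) 465.

[7] M. Tsujii, A simple proof for monotonicity of entropy in the quadratic family, Ergodic Theory Dynam. Systems 20 (2000) 925.

[8] G. Levin, W. Shen, S. van Strien, Positive transversality via transfer operators and holomorphic motions with applications to monotonicity for interval maps, Nonlinearity 33 (2020) 3970.

[9] D. Smania, Monotonicity of entropy and density of hyperbolicity for $|x|^\ell+c$ with real critical order $\ell>1$, arXiv:2612.28929.

[10] J. Milnor, C. Tresser, On entropy and monotonicity for real cubic maps, Comm. Math. Phys. 209 (2000) 123.

[11] K. Filom, Monotonicity of entropy for real quadratic rational maps, arXiv:1901.03458.

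[12] Y. Gao, Monotonicity of entropy for unimodal real quadratic rational maps, arXiv:2009.03797.

[13] A. Bonifant, J. Milnor, S. Sutherland, The W. Thurston algorithm for real quadratic rational maps, arXiv:2009.10147.

[14] A. Douady, J. H. Hubbard, A proof of Thurston's topological characterization of rational functions, Acta Math. 171 (1993) 263.

[15] A. Epstein, Transversality in holomorphic dynamics, manuscript, 2010.

[16] S. Eilenberg, Ordered topological spaces, Amer. J. Math. 63 (1941) 39.

[17] P. Collet, J.-P. Eckmann, *Iterated Maps on the Interval as Dynamical Systems*, Birkhäuser, 1980.

[18] K. M. Brucks, MSS sequences, colorings of necklaces, and periodic points of $f(z)=z^2-2$, Adv. Appl. Math. 8 (1987) 434.

[19] J. H. Hubbard, *Teichmüller Theory and Applications to Geometry, Topology, and Dynamics*, Vol. 1, Matrix Editions, 2006.
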